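# A short proof of the pullback theorem for embeddings and configuration categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boavida de Brito and Weiss express the space of smooth embeddings, in codimension at least three, as a homotopy pullback involving immersions and functors between configuration categories. We give a short proof of their theorem, for every stage of the Taylor tower, without homotopy sheaves or stratified spaces. We then deduce their operad comparison and their Alexander trick from one convexity argument. This recovers their delooping of spaces of long knots.

## 1. Introduction

### 1.1. Embeddings, immersions and configurations

Let $M^m$ and $N^n$ be smooth manifolds, $m\le n$. An embedding $M\to N$ has a derivative, and it carries configurations of points in $M$ to configurations in $N$. The main theorem of [BW] recovers the space of embeddings from these two kinds of data.

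The configurations form an $\infty$-category $\mathsf{con}(M)$ over the category $\mathsf{Fin}$ of finite sets. Those with at most $k$ points form $\mathsf{con}(M;k)$. Let $\Gamma_k$ be the section space of the fibration over $M$ whose fiber at $x$ consists of a point $y\in N$ and a functor $\mathsf{con}(T_xM;k)\to\mathsf{con}(T_yN)$ over $\mathsf{Fin}$.

**Theorem 1.1** ([BW, Theorems 1.1 and 5.1]). *For manifolds without boundary and $1\le k\le\infty$, the following square is homotopy cartesian:*

$$
\begin{array}{ccc}
T_k\mathrm{emb}(M,N)&\longrightarrow&\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(M;k),\mathsf{con}(N))\\
\downarrow&&\downarrow\\
T_1\mathrm{emb}(M,N)&\longrightarrow&\Gamma_k .
\end{array}
$$

*If $k=\infty$ and $M$ has handle dimension at most $n-3$, for instance if $n-m\ge3$, the left column can be replaced by $\mathrm{emb}(M,N)\to\mathrm{imm}(M,N)$.*

The proof has two steps. Every $\infty$-category is the colimit of its slices, which reduces the theorem to disjoint unions of balls. For such a union, projection to one ball is a localization of configuration categories, which splits the problem into one factor for each ball.

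As in [BW], the last sentence of the theorem uses two classical results. Suppose that $M$ is built from a collar on its boundary with handles of index at most $n-3$.

- The map $\mathrm{emb}_\partial(M,N)\to\operatorname{holim}_kT_k\mathrm{emb}_\partial(M,N)$ is a weak equivalence (Goodwillie–Klein–Weiss [GW, GK]).
- The derivative is a weak equivalence from $\mathrm{imm}_\partial(M,N)$ to the space of bundle monomorphisms $TM\to TN$ with prescribed boundary values (Smale–Hirsch [Hi]).

No proof can avoid the first result. Given the square and the second result, it is equivalent to the last sentence of the theorem.

### 1.2. Little disks and long knots

The application to long knots needs two further theorems. Let $m,n\ge1$ and write $E_m$ for the little $m$-disks operad.

**Theorem 1.2** ([BW, Theorem 1.2]). *The natural map $\mathrm{map}(E_m,E_n)\to\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(\mathbb R^m),\mathsf{con}(\mathbb R^n))$ is an equivalence.*

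**Theorem 1.3** (Alexander trick, [BW, Theorem 10.1]). *For $1\le k\le\infty$, restriction is an equivalence*

$$\mathrm{map}_{\mathsf{Fin}_*}(\mathsf{con}(D^m;k),\mathsf{con}(D^n))\longrightarrow\mathrm{map}_{\mathsf{Fin}_*}(\mathsf{con}(D^m\smallsetminus0;k),\mathsf{con}(D^n)).$$

We write each of these spaces as a limit over finite families of nested round spheres. Theorem 1.3 holds because a sphere around the origin imposes the same conditions whether it bounds a ball or a collar.

**Corollary 1.4** ([BW, Theorem 1.3]). *If $n-m\ge3$, then*

$$\mathrm{emb}_\partial(D^m,D^n)\to\mathrm{imm}_\partial(D^m,D^n)\to\Omega^m\mathrm{map}(E_m,E_n)$$

*is the $m$-fold looping of a homotopy fiber sequence.*

### 1.3. Comparison with the original proofs

The proof of Theorem 1.1 in [BW] also reduces to unions of balls. Diagram (4.2), and the use of a terminal object to find its fibers, come from there. That reduction needs descent for two Grothendieck topologies and the theory of homotopy sheaves in [BW13]. Lemma 2.1 replaces all of this. Functoriality of $\mathsf{con}$, obtained there through an exit path model, here comes from a left adjoint. The comparison of fibers, which [BW] only indicates, is Lemma 4.2.

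The Alexander trick occupies Sections 8–10 of [BW] and rests on conservatization and shadowing. We need neither construction. No result of [BW] is used below. Other related work is discussed in Remark 8.1.

### Outline

Sections 2–4 contain the whole proof of Theorem 1.1, and Section 5 adds boundaries. Section 6 proves the limit formula. It is applied to operads in Section 7 and to long knots in Section 8. The appendix proves a lemma needed only for Theorem 1.3 with $k<\infty$.

## 2. Slices and conservative functors

We work with $\infty$-categories, so limits, colimits, fibers and mapping spaces are derived. We write $\mathcal C^\simeq$ for the space of objects of $\mathcal C$, and $\mathrm{map}_{\mathcal B}$ for the space of functors over $\mathcal B$. A *localization* is a functor that universally inverts a class of morphisms.

**Lemma 2.1.** *For a small $\infty$-category $\mathcal C$ and every $r\ge0$,*

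$$\operatorname{colim}_{c\in\mathcal C}\mathrm{map}([r],\mathcal C_{/c})\simeq\mathrm{map}([r],\mathcal C).$$

*Consequently $\operatorname{colim}_{c}\mathcal C_{/c}\simeq\mathcal C$.*

*Proof.* Colimits of spaces commute with base change. The fiber over $c_0\to\dots\to c_r$ is therefore $\operatorname{colim}_c\mathrm{map}(c_r,c)$, which is contractible. The second claim follows because $\infty$-categories form a full subcategory of simplicial spaces. ∎

**Lemma 2.2.** *Let $\mathcal D\to\mathcal B$ be conservative.*

1. *A localization $\mathcal A\to\mathcal A'$ over $\mathcal B$ induces an equivalence $\mathrm{map}_{\mathcal B}(\mathcal A',\mathcal D)\to\mathrm{map}_{\mathcal B}(\mathcal A,\mathcal D)$.*
2. *Suppose that $\mathcal A$ has a terminal object $t$ lying over $b$. Then evaluation at $t$ is a map $\mathrm{map}_{\mathcal B}(\mathcal A,\mathcal D)\to\mathcal D_b$ whose fiber over $V$ is $\mathrm{map}_{\mathcal B_{/b}}(\mathcal A,\mathcal D_{/V})$.*

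*Proof.* (1) The morphisms to be inverted become invertible in $\mathcal B$. Hence every functor $\mathcal A\to\mathcal D$ over $\mathcal B$ inverts them.

(2) A functor $\mathcal A\to\mathcal D_{/V}$ is a functor $\Phi\colon\mathcal A\to\mathcal D$ together with a morphism $\Phi(t)\to V$, and likewise for $\mathcal B_{/b}$. So the stated space consists of functors $\Phi$ over $\mathcal B$ with a morphism $\Phi(t)\to V$ in $\mathcal D_b$. By conservativity $\mathcal D_b$ is a space, and such a morphism is a path. ∎

## 3. Configuration categories

Let $\mathsf{Man}$ be the $\infty$-category of smooth manifolds without boundary, of all dimensions, and smooth embeddings. A *multipatch* is a manifold $U=S\times\mathbb R^d$ with $S$ finite. Its components are $U_i$ for $i\in S$, and its *centers* are the points of $S\times0$. We use one standard geometric fact.

**(J)** Taking $1$-jets at the centers is an equivalence from $\mathrm{emb}(U,M)$ to the space of injections $x\colon S\to M$ equipped with linear injections $\mathbb R^d\to T_{x(i)}M$.

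Let $\mathsf{patch}(M)\subset\mathsf{Man}_{/M}$ be the full subcategory of multipatches. Define $\mathsf{con}(M)\subset\mathsf{patch}(M)$ by requiring $d=\dim M$, and $\mathsf{con}(M;k)$ by also requiring $|S|\le k$. The reference functor to $\mathsf{Fin}$ is $\pi_0$. This is the multipatch definition of [BW].

**Lemma 3.1.** *The construction $\mathsf{con}$ is a functor from $\mathsf{Man}$ to $\infty$-categories over $\mathsf{Fin}$, given in codimension zero by composition. Moreover:*

- *(a) $\mathsf{con}(M)\to\mathsf{Fin}$ is conservative. Taking centers identifies its fiber over $S$ with $\mathrm{emb}(S,M)$, naturally in $M$.*
- *(b) $\mathsf{con}(M;k)_{/U}\simeq\mathsf{con}(U;k)$.*
- *(c) For a multipatch $U$, we have $\mathsf{con}(U)\simeq\prod_i\mathsf{con}(U_i)$ over $\mathsf{Fin}_{/S}\simeq\mathsf{Fin}^S$.*

*Proof.* Parts (b) and (c) are immediate from the definition. Let $U\in\mathsf{patch}(M)$ and $V\in\mathsf{con}(M)$. The space $\mathrm{map}(U,V)$ is a fiber of $\mathrm{emb}(U,V)\to\mathrm{emb}(U,M)$. Since $V$ is open in $M$, the linear data in (J) cancel, and

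$$\mathrm{map}(U,V)\simeq\operatorname{fib}\big(\mathrm{emb}(S,V)\to\mathrm{emb}(S,M)\big).\tag{3.1}$$

Thus a morphism of $\mathsf{patch}(M)$ that is bijective on $\pi_0$ induces an equivalence on $\mathrm{map}(-,V)$. This gives conservativity.

By (3.1), every $U$ has such a morphism to an object $\theta U\in\mathsf{con}(M)$ with the same centers. So $\theta$ is left adjoint to the inclusion, and exhibits $\mathsf{con}(M)$ as the localization of $\mathsf{patch}(M)$ at the $\pi_0$-bijections. Composition with an embedding $M\to N$ preserves these morphisms, which gives functoriality.

Finally, the case $d=0$ gives a natural map $\theta\colon\mathrm{emb}(S,M)\to\mathsf{con}(M)_S$. It is essentially surjective. It is fully faithful because the part of (3.1) over $\mathrm{id}_S$ is the space of paths from the centers of $U$ to those of $V$. ∎

Section 4 uses only the properties in Lemma 3.1, so it applies to any model of $\mathsf{con}$ that has them.

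## 4. The pullback square

### 4.1. Reduction to multipatches

Fix $N$ and $1\le k\le\infty$. By Lemma 3.1 we have a map of presheaves on $m$-manifolds

$$E(M)=\mathrm{emb}(M,N)\longrightarrow F(M)=\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(M;k),\mathsf{con}(N)).$$

Let $\mathsf B(M)\simeq M$ be the space of objects of $\mathsf{con}(M)$ consisting of one ball. For a presheaf $G$ put

$$T_kG(M)=\lim_{U\in\mathsf{con}(M;k)^{\mathrm{op}}}G(U),\qquad G^{\mathrm{loc}}(M)=\lim_{B\in\mathsf B(M)^{\mathrm{op}}}G(B).$$

The first formula is the definition of the Taylor tower in [BW13], and $T_\infty=\lim_kT_k$. Consider the square of presheaves

$$
\begin{array}{ccc}
E&\longrightarrow&F\\
\downarrow&&\downarrow\\
E^{\mathrm{loc}}&\longrightarrow&F^{\mathrm{loc}}.
\end{array}\tag{4.1}
$$

**Lemma 4.1.** *The map $G\to T_kG$ is an equivalence for $G=F$, $E^{\mathrm{loc}}$ and $F^{\mathrm{loc}}$.*

*Proof.* Lemmas 2.1 and 3.1(b) give $\mathsf{con}(M;k)\simeq\operatorname{colim}_U\mathsf{con}(U;k)$, which settles $F$. The case $r=0$ of Lemma 2.1, restricted to objects with one ball, gives $\mathsf B(M)\simeq\operatorname{colim}_U\mathsf B(U)$. This settles the other two. ∎

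**Lemma 4.2.** *The square (4.1) is cartesian at $U=S\times\mathbb R^m$ when $|S|\le k$.*

*Proof.* Since $\mathsf B(U)\simeq S$, it is the left square in

$$
\begin{array}{ccccc}
E(U)&\longrightarrow&F(U)&\longrightarrow&\mathrm{emb}(S,N)\\
\downarrow&&\downarrow&&\downarrow\\
\prod_iE(U_i)&\longrightarrow&\prod_iF(U_i)&\longrightarrow&N^S .
\end{array}\tag{4.2}
$$

The horizontal maps on the right evaluate at the terminal objects $U$ and $U_i$. By Lemma 2.2(2), their fibers over $V\in\mathsf{con}(N)_S$ and $(V_i)$ are the source and target of

$$\mathrm{map}_{\mathsf{Fin}_{/S}}(\mathsf{con}(U;k),\mathsf{con}(V))\longrightarrow\prod_i\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(U_i;k),\mathsf{con}(V_i)).\tag{4.3}$$

A functor over $\mathsf{Fin}_{/S}$ carries $\mathsf{con}(U_i;k)$ into $\mathsf{con}(V_i)$ and carries $U_i$ to $V_i$. This makes the right square commute, and the induced map (4.3) is restriction.

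By Lemma 3.1(c), the source of (4.3) is $\prod_i\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(U;k),\mathsf{con}(V_i))$. In the $i$-th factor the reference functor factors through the projection

$$\rho_i\colon\mathsf{con}(U;k)\to\mathsf{con}(U_i;k).$$

The inclusion of $\mathsf{con}(U_i;k)$ is a fully faithful left adjoint of $\rho_i$, so $\rho_i$ is a localization. By Lemma 2.2(1), the map $\prod_i\rho_i^*$ is an equivalence, and (4.3) is its inverse.

The right square of (4.2) is therefore cartesian. The composite rows restrict embeddings to the centers, so the outer rectangle is cartesian by (J). Hence the left square is cartesian. ∎

### 4.2. Proof of Theorem 1.1

Apply $T_k$ to (4.1). The result is cartesian by Lemma 4.2, and by Lemma 4.1 only the upper left corner has changed.

It remains to name the lower row. Since $\mathsf B(M)\simeq M$, the space $G^{\mathrm{loc}}(M)$ consists of sections over $M$ with fibers $G(T_xM)$. By (J), $E^{\mathrm{loc}}(M)$ is the space of bundle monomorphisms $TM\to TN$. It is also $T_1E(M)$, by Lemma 4.1 for $k=1$, because $E\to E^{\mathrm{loc}}$ is an equivalence on $\mathsf{con}(M;1)$. Lemma 2.2(2) identifies $F^{\mathrm{loc}}(M)$ with $\Gamma_k$. The lower map sends a linear injection $T_xM\to T_yN$ to the functor it induces.

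This proves the first assertion. The second follows from the two results quoted in Section 1.1. ∎

**Remark 4.3.** In [BW, Theorem 5.1] the lower right corner is written $\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}^{\mathrm{loc}}(M;k),\mathsf{con}^{\mathrm{loc}}(N))$, where $\mathsf{con}^{\mathrm{loc}}$ is the category of arrows $U\to B$ with target one ball. This is the same space. Indeed $\mathsf{con}^{\mathrm{loc}}(M;k)$ is fibered over the space $\mathsf B(M)$, so it is $\operatorname{colim}_B\mathsf{con}(B;k)$. The functor $\mathsf{con}^{\mathrm{loc}}(N)\to\mathsf{con}(N)$ is an equivalence on the fiber over a singleton and on the slices over its objects. By Lemma 2.2(2) it induces an equivalence on $\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(B;k),-)$.

## 5. Manifolds with boundary

Now let $\mathsf{Man}$ consist of manifolds with compact boundary and neat embeddings. A multipatch is $U=U_0\sqcup(S\times\mathbb R^d)$, where $U_0=L\times[0,1)$ and $L$ is closed, possibly empty. It lies over the based set $S_+=S\sqcup\{0\}$ in $\mathsf{Fin}_*$. The objects of $\mathsf{con}(M)$ are the multipatches of codimension zero that contain $\partial M$.

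In (J) one also records the embedding $L\to\partial M$. This factor cancels in (3.1), which holds with $V$ and $M$ replaced by their interiors. So the proof of Lemma 3.1 is unchanged. Part (c) becomes a product over $i\in S_+$, lying over $\mathsf{Fin}_*\times\mathsf{Fin}^S$.

Define $F$ using $\mathsf{Fin}_*$, and put $G^{\mathrm{loc}}(M)=G^{\mathrm{loc}}(\operatorname{int}M)$. By Lemma 3.1(a), $\mathsf B(\operatorname{int}M)$ is still the space of objects of $\mathsf{con}(M)$ with one ball, so Lemma 4.1 holds. The argument for (4.2) applies with products over $S_+$ and with $\operatorname{int}N$ in the right column. The additional factor in (4.3) is $\mathrm{map}_{\mathsf{Fin}_*}(\mathsf{con}(U_0;k),\mathsf{con}(V_0))\simeq F(U_0)$.

A collar $W$ is an initial object of $\mathsf{con}(M)$. Fix a point of $E(W)\simeq\mathrm{emb}(\partial M,\partial N)$. For each corner $G$ of (4.1) put $G_\partial(-)=\operatorname{fib}(G(-)\to G(W))$. Then $E_\partial(M)\simeq\mathrm{emb}_\partial(M,N)$.

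**Theorem 5.1.** *For $1\le k\le\infty$ the following square is cartesian:*

$$
\begin{array}{ccc}
T_k\mathrm{emb}_\partial(M,N)&\longrightarrow&F_\partial(M)\\
\downarrow&&\downarrow\\
E^{\mathrm{loc}}_\partial(M)&\longrightarrow&F^{\mathrm{loc}}_\partial(M).
\end{array}
$$

*Proof.* For $U\in\mathsf{con}(M;k)$ the map $W\to U_0$ is an isotopy equivalence, so $G^{\mathrm{loc}}_\partial(U)\simeq\prod_{i\in S}G(U_i)$. Take fibers of the left square of (4.2) over $E(W)\to F(W)$, and then take the limit over $U$. The constant diagram $G(W)$ has limit $G(W)$ because $\mathsf{con}(M;k)$ has an initial object. Hence Lemma 4.1 identifies the resulting cartesian square with the stated one. ∎

As before, $E_\partial^{\mathrm{loc}}(M)$ is the space of bundle monomorphisms with prescribed boundary values.

## 6. Nests

### 6.1. Posets of balls

We first replace $\mathsf{con}(M;k)$ by a poset. The results of this subsection are known in substance; see [AF, Proposition 2.19] and [Ar, Appendix A]. We include proofs because we need restricted families of balls.

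**Lemma 6.1.** *Let $f\colon\mathcal P\to\mathcal C$ be a functor from an ordinary category, and let $w$ denote the morphisms it inverts. Suppose that $|w\mathcal P|\to\mathcal C^\simeq$ and all the maps $|w(\mathcal P_{/U})|\to(\mathcal C_{/fU})^\simeq$ are equivalences. Then $f$ is a localization.*

*Proof.* The localization of $\mathcal P$ at $w$ is presented by the simplicial space $r\mapsto|w\mathcal P^{[r]}|$ [MG]. So it suffices to show $|w\mathcal P^{[r]}|\simeq\mathrm{map}([r],\mathcal C)$. The case $r=0$ is assumed, and the hypotheses pass to slices. Thomason's formula for the realization of a Grothendieck construction [Th] and induction give

$$|w\mathcal P^{[r]}|\simeq\operatorname*{colim}_{U\in w\mathcal P}|w(\mathcal P_{/U})^{[r-1]}|\simeq\operatorname*{colim}_{c\in\mathcal C^\simeq}\mathrm{map}([r-1],\mathcal C_{/c})\simeq\mathrm{map}([r],\mathcal C).\qquad∎$$

A *basis* for $M$ is a set of open subsets, called *pieces*, of two kinds.

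- The *balls* are diffeomorphic to $\mathbb R^m$, have closures missing $\partial M$, and form a basis for the topology of the interior.
- The *collars* are open collars forming a neighborhood basis of $\partial M$. There are none if $\partial M=\emptyset$.

Let $P_k$ consist of the finite sets of disjoint pieces with at most $k$ balls, and with one collar if $\partial M\neq\emptyset$. Order these sets by inclusion of their unions.

**Lemma 6.2.** *The functor $P_k\to\mathsf{con}(M;k)$ satisfies the hypotheses of Lemma 6.1.*

*Proof.* The slice over $U$ is the same functor for the manifold $U$, so we need only check the first hypothesis. The space $\mathsf{con}(M;k)^\simeq$ consists of unordered configurations of at most $k$ interior points. Let $O(U)$ be the open set of configurations having one point in each ball of $U$ and no other points. It is the contractible component of the terminal object in $\mathsf{con}(U;k)^\simeq$.

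For a configuration $x$, the objects $U\in wP_k$ with $x\in O(U)$ form a nonempty, downward directed poset. By [HA, Theorem A.3.1], a space is the homotopy colimit of a diagram of open subsets if the subdiagram containing each point has contractible nerve. Hence $|wP_k|\simeq\operatorname{colim}_UO(U)\simeq\mathsf{con}(M;k)^\simeq$. ∎

### 6.2. Chains and their supports

A *nest* is a finite set of pieces, any two of which are nested or disjoint. Its *width* is the largest number of disjoint balls in it. Let $\mathcal N_k$ be the poset of nests of width at most $k$, ordered by inclusion.

The *support* of a chain $\sigma=(U_0<\dots<U_r)$ in $P_k$ is the nest of all pieces occurring in it. Let $K_k$ be the subcomplex of the nerve $NP_k$ formed by chains with support in $\mathcal N_k$, and let $\mathcal K_k$ be its poset of simplices.

**Lemma 6.3.** *The inclusion $K_k\to NP_k$ is inner anodyne.*

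For $k=\infty$ it is an equality. The other cases are proved in the appendix.

**Lemma 6.4.** *The functor $\operatorname{supp}\colon\mathcal K_k\to\mathcal N_k$ is cofinal.*

*Proof.* We use the coordinates of Stanley's chain polytope [St]. A point $\sum t_iU_i$ of $|K_k|$ gives each piece $X$ the weight $u(X)=\sum_{i:\,X\in U_i}t_i$. The support of $u$ belongs to $\mathcal N_k$, and

$$\sum_{X\ni x}u(X)\le1\quad\text{for all }x\in M,\quad\text{with equality on }\partial M.\tag{6.1}$$

Every nonnegative function $u$ with these properties comes from exactly one point. The top term of the chain must consist of the maximal pieces in the support, and its coefficient must be their least weight. Subtract this term and repeat. When $u$ is exhausted, give any remaining mass to the empty set. By (6.1), no mass remains if there is a boundary. On finite subcomplexes this correspondence is a homeomorphism onto its image.

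Fix $\mathcal G\in\mathcal N_k$. By Quillen's Theorem A, we must show that the poset of chains whose support contains $\mathcal G$ is contractible. Its nerve is a deformation retract of the union $A\subset|K_k|$ of the corresponding open simplices. In coordinates, $A$ consists of the functions positive on $\mathcal G$.

A compact subset $C\subset A$ involves finitely many pieces. Define $u_0\in A$ by giving each member of $\mathcal G$ a small positive weight. If there is a boundary, achieve equality in (6.1) by adding weight to a thin collar. Choose this collar inside all collars, and disjoint from all balls, occurring in $C$ or $\mathcal G$.

For $u\in C$, the union of the supports of $u$ and $u_0$ is a nest with the same balls as the support of $u$. Condition (6.1) and positivity on $\mathcal G$ are convex. So straight segments contract $C$ to $u_0$ within $A$. ∎

### 6.3. The limit formula

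From now on $D^d$ is the radial compactification of $\mathbb R^d$, and $\mathbb B^d$ is the open unit ball. Take $N=\mathbb B^n$ if $\partial M=\emptyset$, and $N=D^n$ otherwise. A *round collar* in $D^n$ is the complement of a closed round ball.

For a nest $\mathcal G$, let $Y(\mathcal G)$ be the space of functions $y$ that assign a round open ball in $N$ to each ball of $\mathcal G$ and a round collar to each collar, preserving inclusion and disjointness. Restriction makes $Y$ contravariant.

**Proposition 6.5.** *There is an equivalence*

$$F(M)\simeq\lim_{\mathcal G\in\mathcal N_k^{\mathrm{op}}}Y(\mathcal G).$$

*It is compatible with restriction to an open neighborhood of $\partial M$ whose basis is a subset of the given one.*

*Proof.* Let $Z(\sigma)$ be the space of lifts to $\mathsf{con}(N)$ of the string of finite sets underlying $\sigma$. The complex $K_k$ is the homotopy colimit of its simplices. Lemmas 2.2(1), 6.2 and 6.3 therefore give $F(M)\simeq\lim_{\mathcal K_k^{\mathrm{op}}}Z$.

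Parametrize round pieces by dilations and translations. Applying $y$ to the terms of $\sigma$ then gives a natural map $Y(\operatorname{supp}\sigma)\to Z(\sigma)$. By Lemma 6.4 it suffices to prove that this is an equivalence.

We induct on the length $r$ of $\sigma$. For $r=0$, taking centers identifies both spaces with a configuration space of $\operatorname{int}N$. For $r>0$, let $\sigma'$ omit $U_0$. For $X\in U_1$, let $S_X$ be the set of balls of $U_0$ contained in $X$. By Lemma 3.1, the fiber of $Z(\sigma)\to Z(\sigma')$ over the image of $y$ is

$$\prod_{X\in U_1}\mathrm{emb}(S_X,\operatorname{int}y(X)).\tag{6.2}$$

The pieces of $U_1$ are minimal in $\operatorname{supp}\sigma'$. To extend $y$ to $\operatorname{supp}\sigma$ is therefore to choose, in each $y(X)$, disjoint round pieces indexed by the pieces of $U_0$ in $X$. If $X\in U_0$ there is nothing to choose, and the corresponding factor of (6.2) is contractible. Rescaling shows that $Y(\operatorname{supp}\sigma)\to Y(\operatorname{supp}\sigma')$ is a trivial bundle. Taking centers is an equivalence from its fiber to (6.2), which completes the induction.

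Every map used commutes with the stated restriction. ∎

## 7. Maps between little disks operads

For an $\infty$-operad $\mathcal O$, the symmetric monoidal envelope $\mathrm{Env}(\mathcal O)$ has finite families of colors as objects. We use three general facts.

- $\mathrm{Env}$ is left adjoint to the forgetful functor from symmetric monoidal $\infty$-categories, and its unit is fully faithful [HA, §2.2.4].
- A symmetric monoidal functor that is a localization has the same universal property among symmetric monoidal functors [HA, Proposition 4.1.7.4].
- The dendroidal nerve embeds $\infty$-operads fully faithfully in presheaves on trees [CM, HM]. For the operads below it is computed by strict maps from free operads on trees. They are $\Sigma$-free, and each color has a contractible space of invertible unary operations out of it.

Given a color $c$, put $\mathcal C(\mathcal O)=\mathrm{Env}(\mathcal O)_{/c}$. The functor $\mathcal C(E_d)\to\mathsf{con}(\mathbb B^d)$ is essentially surjective, and it is fully faithful by (3.1). Since $E_n$ has a contractible space of colors, applying $\mathcal C$ defines the map in Theorem 1.2.

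*Proof of Theorem 1.2.* Let $\mathcal O$ be the discrete operad whose colors are the round open balls in $c=\mathbb B^m$. It has one operation $(X_i)\to X$ when the $X_i$ are disjoint and contained in $X$. Rescaling defines $\mathcal O\to E_m$.

The functor $\mathrm{Env}(\mathcal O)\to\mathrm{Env}(E_m)$ satisfies the hypotheses of Lemma 6.1. It inverts exactly the morphisms over bijections. Both spaces in the first hypothesis are $\coprod_jB\Sigma_j$, because the poset of colors has a largest element. The slices are products of the functors in Lemma 6.2. Every operad map $\mathcal O\to E_n$ inverts all unary operations, so the first two facts above give

$$\mathrm{map}(E_m,E_n)\simeq\mathrm{map}(\mathcal O,E_n).$$

Use the colors other than $c$ as a basis for $\mathbb B^m$. For a nest $\mathcal G$, let $\mathcal O_{\mathcal G}$ be the full suboperad on $\mathcal G\cup\{c\}$. It is free on a tree, with one generating operation into each color from the maximal smaller colors. Its space of strict maps to $E_n$ is $Y(\mathcal G)$.

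The colors used by a map from a tree to $\mathcal O$ are pairwise nested or disjoint. So there is a least $\mathcal G$ such that the map factors through $\mathcal O_{\mathcal G}$. It follows that the nerve of $\mathcal O$ is the homotopy colimit of the nerves of the $\mathcal O_{\mathcal G}$. Thus

$$\mathrm{map}(\mathcal O,E_n)\simeq\lim_{\mathcal G}Y(\mathcal G)\simeq\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(\mathbb B^m),\mathsf{con}(\mathbb B^n))$$

by Proposition 6.5. Finally, a chain $\sigma$ lies in $\mathcal C(\mathcal O_{\operatorname{supp}\sigma})$, and the map $Y(\operatorname{supp}\sigma)\to Z(\sigma)$ applies $\mathcal C$ and evaluates on $\sigma$. So the composite equivalence is the natural map. ∎

## 8. The Alexander trick and long knots

### 8.1. The two sides of a sphere

For a round sphere $s\subset\mathbb R^d$, write $s^-$ and $s^+$ for its open inside and outside in $D^d$. Then

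$$s^+\subset t^+\iff t^-\subset s^-,\qquad s^-\subset t^+\iff s^-\cap t^-=\emptyset,\qquad s^-\cap t^+=\emptyset\iff s^-\subset t^-.\tag{8.1}$$

*Proof of Theorem 1.3.* Use spheres in $\mathbb R^m$ that miss $0$, and call $s$ *central* if $0\in s^-$. As a basis for $D^m$ take all balls $s^-$, and the collars $s^+$ with $s$ central. Omitting the central balls gives a basis for $D^m\smallsetminus0$. Write $\mathcal N_k$ and $\mathcal N_k^\circ$ for the two posets of nests.

Let $q$ replace each central ball $s^-$ by the collar $s^+$ and fix all other pieces. By (8.1) it takes nests to nests, and it does not increase width. It therefore defines a retraction $q\colon\mathcal N_k\to\mathcal N_k^\circ$.

*Step 1: there is a natural equivalence $Y(q\mathcal G)\to Y(\mathcal G)$.* For central $s$, let $y(s^-)$ be the inside of the sphere whose outside is $y(s^+)$. By (8.1) this defines a natural map. It is a homeomorphism unless $\mathcal G$ contains both sides of some sphere $s$.

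In that case every other piece of $\mathcal G$ lies in $s^-$ or in $s^+$, so $s$ is unique. Expand $y(s^-)$, together with its contents, until its boundary is that of $y(s^+)$. This deformation retracts $Y(\mathcal G)$ onto $Y(q\mathcal G)$.

*Step 2: $q$ is cofinal.* Fix $\mathcal H\in\mathcal N_k^\circ$. Discarding the pieces $X$ with $qX\notin\mathcal H$ deformation retracts the poset $\{\mathcal G:q\mathcal G\supset\mathcal H\}$ onto the fiber $q^{-1}(\mathcal H)$.

Let $s_1,\dots,s_p$ be the central spheres of $\mathcal H$, innermost first. A nest in the fiber chooses one or both sides of each $s_i$. The pieces $s_j^-$ and $s_i^+$ can occur together exactly when $j\le i$. Let $\mathcal G_j$ choose the insides of the first $j$ spheres and the outsides of the rest. Without the bound on width, the fiber is the zigzag

$$\mathcal G_0\subset\mathcal G_0\cup\mathcal G_1\supset\mathcal G_1\subset\dots\supset\mathcal G_p .$$

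All terms except $\mathcal G_0=\mathcal H$ have the same width, because a central ball in a disjoint family can be replaced by $s_1^-$. So the fiber is either the whole zigzag or a point. Both are contractible.

The two steps give an equivalence $\lim_{\mathcal N_k^\circ}Y\to\lim_{\mathcal N_k}Y$ whose composite with restriction is the identity. Hence restriction is an equivalence, and Proposition 6.5 finishes the proof. ∎

### 8.2. The delooping

*Proof of Corollary 1.4.* Apply Theorem 5.1 to $D^m\subset D^n$ with the collar $W=D^m\smallsetminus0$. By Theorem 1.3, $F_\partial(D^m)$ is contractible.

We have $\mathsf B(\operatorname{int}D^m)\simeq*$ and $\mathsf B(\operatorname{int}W)\simeq S^{m-1}$. So for $G=E$ or $F$, the restriction $G^{\mathrm{loc}}(D^m)\to G^{\mathrm{loc}}(W)$ is the diagonal

$$G(\mathbb R^m)\to\mathrm{map}(S^{m-1},G(\mathbb R^m)).$$

Its fiber at the standard inclusion is $\Omega^mG(\mathbb R^m)$, naturally in $G$.

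By (J), $E(\mathbb R^m)$ is equivalent to the space $V_{m,n}$ of linear injections $\mathbb R^m\to\mathbb R^n$. By Lemma 2.2(2), $F(\mathbb R^m)\simeq\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(\mathbb R^m;k),\mathsf{con}(\mathbb R^n))$. Hence, for all $1\le k\le\infty$ and $m\le n$,

$$T_k\mathrm{emb}_\partial(D^m,D^n)\simeq\Omega^m\operatorname{fib}\big(V_{m,n}\to\mathrm{map}_{\mathsf{Fin}}(\mathsf{con}(\mathbb R^m;k),\mathsf{con}(\mathbb R^n))\big)$$

over $\Omega^mV_{m,n}$. Now take $k=\infty$ and apply Theorem 1.2 and the two results quoted in Section 1.1. ∎

**Remark 8.1.** Deloopings of this kind go back to Dwyer–Hess [DH] and Turchin [Tu]. In higher dimensions there is also a route through bimodules, due to Ducoulombier [Du] and Ducoulombier–Turchin [DT]. De Leger [DL] treats its second step by cofinality of polynomial $2$-monads. Krannich and Kupers [KK] prove analogues of the pullback square and the Alexander trick for right modules over $\infty$-operads. They state the relation to configuration categories as an expectation. They also treat positive codimension with disks of several dimensions, as we do in Section 3.

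Two refinements in [BW] are not addressed here: the extension of Theorem 1.2 to other operads, and the comparison of the loop structure with the geometric action of $E_m$ on long embeddings.

## Appendix A. Proof of Lemma 6.3

The argument is a collapsing scheme in the sense of Brown [Br]. It uses the surjective and injective morphisms of configuration categories, which also appear in [BW23].

For $U<V$ in $P_k$, let $V|U$ consist of the pieces of $V$ that meet $U$. Give the step $U<V$ type $\mathsf s$ if $V|U=V$, type $\mathsf i$ if $V|U=U$, and type $\mathsf x$ otherwise. Types $\mathsf s$ and $\mathsf i$ are each closed under composition. A step has type $\mathsf x$ exactly when it splits as an $\mathsf s$ followed by an $\mathsf i$, and the middle term is then $V|U$.

Read the types along a chain $U_0<\dots<U_r$. If the word is $\mathsf i^a\mathsf s^b$, every ball in the support contains a ball of $U_a$, so the chain lies in $K_k$. The word of a chain outside $K_k$ therefore begins with either $\mathsf i^a\mathsf s^b\mathsf x$ or $\mathsf i^a\mathsf s^{b+1}\mathsf i$, where $a,b\ge0$. Call these chains *lower* and *upper*, respectively.

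Splitting the first $\mathsf x$ preserves the support and matches lower chains bijectively with upper chains. The partner of an upper chain is its inner face omitting $U_{a+b+1}$. Define the *size* of a chain by splitting all its $\mathsf x$ steps and adding up the numbers of pieces in the resulting terms. Partners have equal size.

Consider the other faces of an upper chain. Omitting a term other than $U_a$, $U_{a+b+1}$ and $U_{a+b+2}$ gives an upper chain or a chain in $K_k$.

Omitting $U_a$ or $U_{a+b+2}$ decreases the size. This is clear if the omitted term is an end of the chain, since it is nonempty. Otherwise it is the middle term of $U<U'<V$, with $U<U'$ of type $\mathsf i$. In the split chain, $U'$ disappears and at most the single term $V|U$ is inserted. That term has no more pieces than $U$, and so fewer than $U'$.

Now attach the upper chains with their partners, ordered by dimension and then by size. Each face other than the partner lies in $K_k$, or is upper of smaller dimension, or is the partner of an upper chain of smaller size. It is therefore already present, and each attachment fills an inner horn. ∎
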